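\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{Random Cepstra: Convolutional Lattice Codes Achieve\\ the Capacity of the Gaussian Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A convolutional lattice code, or signal code, is obtained by passing an integer sequence through one fixed monic minimum-phase FIR filter. Such codes perform close to capacity in simulations, but no coding theorem appears to be known for them. We prove that they achieve the Poltyrev capacity of the unconstrained Gaussian channel. The filters are drawn through their cepstrum, and almost every draw is good at all noise levels simultaneously. With a decoding window of length $L$, the error probability decays in $L$ according to the full Poltyrev exponent, including its expurgated part. The same filters are also good for quantization. Hence, with nested-lattice shaping by the same filter, the codes achieve $\frac12\log(1+\mathrm{SNR})$ at every SNR. A filter memory of $O(\log^2 N)$ suffices for block length $N$, and encoding and decoding take a polynomial number of arithmetic operations. Finally, one filter may be shared by the two users of a multiple-access channel.
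\end{abstract}

\section{Introduction}

Lattices attain the limits of the additive white Gaussian noise (AWGN) channel, both without a power constraint~\cite{Poltyrev,Loeliger} and with one~\cite{ErezZamir}. It is natural to ask which structured families do so as well. Multilevel coset codes~\cite{FTC}, polar lattices~\cite{Polar} and low-density Construction~A lattices~\cite{LDA} are such families. All of them are lifted from codes over finite fields.

Shalvi, Sommer and Feder~\cite{SSF03,SSF} proposed a family that is defined directly in Euclidean space. The data is a sequence of integers, and the codeword is its convolution with a fixed, monic, minimum-phase filter with finitely many taps. They found short filters with a large minimum distance and gave shaping and sequential decoding algorithms. Their error analysis and simulations indicate performance close to capacity. To the best of our knowledge, it has remained open whether this family actually achieves capacity.

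Two features of the family obstruct the usual random-coding argument. First, the filter is time invariant, whereas the classical theorem for convolutional codes~\cite{Viterbi} draws fresh coefficients at every time. Over finite fields, Sukhavasi and Hassibi~\cite{SH} showed that a random Toeplitz code retains enough independence for a causal decoder, and we use the same principle. Second, the filter must be minimum-phase. A long monic filter with i.i.d.\ taps typically has zeros inside the unit disc. It then has no stable causal inverse, and the lattice it generates is exponentially sparser than the integer lattice.

We resolve the second difficulty by randomizing the \emph{cepstrum}, i.e., the coefficients of the logarithm of the filter. The exponential of a polynomial has no zeros, and a sufficiently long truncation of it has none in the unit disc. Moreover, the $t$th tap equals the $t$th cepstral coefficient plus a function of the earlier ones. Uniform cepstral coefficients therefore make the taps independent and uniform modulo the integers. This gives an exact mean-value formula for error events, and with it the Poltyrev capacity and exponent.

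For the power-constrained channel one could now invoke the probabilistic shaping of Campello, Dadush and Ling~\cite{CDL}, which applies to any AWGN-good lattice. We prove instead that the nested-lattice shaping proposed in~\cite{SSF} suffices, even when it is carried out greedily over blocks of constant length. To this end we show that the same filter is a good quantizer, and then use the dither and MMSE scaling of Erez and Zamir~\cite{ErezZamir}.

Section~\ref{sec:def} gives the definitions, and Section~\ref{sec:ens} describes the ensemble of filters. Section~\ref{sec:unc} treats the unconstrained channel and Section~\ref{sec:pow} the power-constrained one. Section~\ref{sec:mac} gives an application to the multiple-access channel. Section~\ref{sec:disc} discusses what remains open.

\section{Background and Definitions}
\label{sec:def}

Logarithms are natural and $\|\cdot\|$ is the Euclidean norm. A sequence $(a_0,a_1,\ldots)$ is identified with the power series $a(D)=\sum_t a_tD^t$, and $(ga)_t$ denotes the coefficient of $D^t$ in $g(D)a(D)$.

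\subsection{Convolutional Lattices}

A real filter $g(D)=1+g_1D+\cdots+g_\nu D^\nu$ is \emph{minimum-phase} if it has no zero in the disc $|D|\le1$. We call $\nu$ its memory. Its convolutional lattice of rank $N$ is
\begin{align*}
\Lambda_N(g)=\{\,ga:\ a\in\Z[D],\ \deg a<N\,\}\subset\R^{N+\nu}.
\end{align*}
We denote the $N$-dimensional volume of a fundamental cell by $V_N(g)$, and the minimum distance by $d_N(g)$.

\subsection{The Unconstrained Channel}

A point of $\Lambda_N(g)$ is observed in i.i.d.\ $\mathcal N(0,\sigma^2)$ noise. Let $P_N(g,\sigma)$ be the error probability of nearest-point decoding. The volume-to-noise ratio (VNR) is $V_N(g)^{2/N}/(2\pi e\sigma^2)$. Poltyrev~\cite{Poltyrev} showed that the error probability of a sequence of lattices cannot vanish if its limiting VNR is less than $1$. The sequence \emph{achieves the Poltyrev capacity} if the error probability vanishes whenever the limiting VNR $\mu$ exceeds $1$. The Poltyrev exponent is
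\begin{align*}
E_P(\mu)=\begin{cases}
\frac12(\mu-1-\log\mu), & 1\le\mu\le2,\\
\frac12\log(e\mu/4), & 2\le\mu\le4,\\
\mu/8, & \mu\ge4.
\end{cases}
\end{align*}
It is continuous, and positive for $\mu>1$.

\subsection{The Power-Constrained Channel}

Here $y_t=x_t+z_t$, where the $z_t$ are i.i.d.\ $\mathcal N(0,1)$, and each codeword of length $n$ must satisfy $\|x\|^2\le nP$. The capacity is $C(P)=\frac12\log(1+P)$. Error probabilities are averaged over the messages.

\section{An Ensemble of Minimum-Phase Filters}
\label{sec:ens}

Let $c_1,c_2,\ldots$ be i.i.d.\ and uniform on $[-1,1]$. Define the formal power series
\begin{align*}
F(D)=\exp\Big(\sum_{j\ge1}c_jD^j\Big)=1+F_1D+F_2D^2+\cdots.
\end{align*}
For $L\ge1$, let $f_L(D)=\exp(\sum_{j=1}^Lc_jD^j)$, and let $g^{(L)}$ be the Taylor polynomial of $f_L$ of degree $\nu=8L^2$. The filter $g^{(L)}$ is monic, and its coefficients of $D^0,\ldots,D^L$ coincide with those of $F$.

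\subsection{Phase and Volume}

\begin{proposition}
\label{prop:phase}
For every realization of $c$, the filter $g^{(L)}$ is minimum-phase, and for all $N$,
\begin{align*}
0\le\log V_N(g^{(L)})\le 26L^3.
\end{align*}
\end{proposition}

\begin{IEEEproof}
Write $g=g^{(L)}$ and $f=f_L$. On the unit disc, $e^{-L}\le|f|\le e^L$. Let $r=1+1/L$, so that $2\le r^L\le e$. On the circle $|D|=r$ we have $|f|\le e^{eL}$. By Cauchy's estimate, the $k$th Taylor coefficient of $f$ has modulus at most $e^{eL}r^{-k}$. Hence for $|D|\le1$,
\begin{align*}
|g-f|\le e^{eL}\sum_{k>\nu}r^{-k}=Le^{eL}r^{-\nu}\le Le^{eL}2^{-8L}\le\tfrac12e^{-L}.
\end{align*}
Therefore $\frac12e^{-L}\le|g|\le\frac32e^L$ on the closed unit disc, and $g$ is minimum-phase.

Split the $(N+\nu)\times N$ convolution matrix of $g$ into its first $N$ rows $T$ and its last $\nu$ rows $S$. The matrix $T$ is lower triangular with unit diagonal, so
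\begin{align*}
V_N(g)^2=\det(T^{\mathsf T}T+S^{\mathsf T}S)=\det(I+W^{\mathsf T}W),\qquad W=ST^{-1}.
\end{align*}
The matrices $S$ and $T^{-1}$ are submatrices of the convolution operators of $g$ and of $1/g$, and both functions are analytic on the closed disc. Thus $W$ has operator norm at most $\max|g|/\min|g|\le3e^{2L}$. Its rank is at most $\nu$. It follows that $0\le\log V_N(g)\le\frac\nu2\log(1+9e^{4L})\le26L^3$.
\end{IEEEproof}

\subsection{A Mean-Value Formula}

In order to reach all rates in Section~\ref{sec:pow}, we allow some of the integers to be restricted to even values. A \emph{pattern} is a periodic sequence $m=(m_0,m_1,\ldots)$ with entries in $\{1,2\}$. We denote its geometric mean over a period by $\gamma$. The all-ones pattern is denoted by $\mathbf1$.

\begin{proposition}[Mean value]
\label{prop:mean}
Fix a pattern $m$ and an integer $a_0\ne0$. For every measurable $\varphi\ge0$ on $\R^\ell$,
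\begin{align*}
\E\sum_{a_1\in m_1\Z}\cdots\sum_{a_\ell\in m_\ell\Z}\varphi\big((Fa)_1,\ldots,(Fa)_\ell\big)=\frac1{m_1\cdots m_\ell}\int_{\R^\ell}\varphi.
\end{align*}
\end{proposition}

\begin{IEEEproof}
The difference $F_t-c_t$ is a polynomial in $c_1,\ldots,c_{t-1}$. Therefore
\begin{align*}
(Fa)_t=a_t+a_0c_t+\psi_t(c_1,\ldots,c_{t-1},a_0,\ldots,a_{t-1})
\end{align*}
for some function $\psi_t$. The variable $a_0c_t$ is uniform on an interval of length $2|a_0|$, which is a multiple of $m_t$. So for any measurable $h\ge0$ on $\R$ and any real $\psi$,
\begin{align*}
\E_{c_t}\sum_{a_t\in m_t\Z}h(a_t+a_0c_t+\psi)=\frac1{m_t}\int_\R h.
\end{align*}
The coordinates $(Fa)_1,\ldots,(Fa)_{t-1}$ involve neither $a_t$ nor $c_t$. Applying the last identity for $t=\ell,\ell-1,\ldots,1$ in turn proves the claim.
\end{IEEEproof}

\section{Coding for the Unconstrained Channel}
\label{sec:unc}

\begin{theorem}
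\label{thm:unc}
For almost every $c$, the following hold as $L\to\infty$, uniformly in $N$. For every $\sigma$ such that $\mu=1/(2\pi e\sigma^2)>1$,
\begin{align}
\label{eq:pe}
P_N(g^{(L)},\sigma)\le N\exp\big(-L[E_P(\mu)-o(1)]\big).
\end{align}
In addition,
\begin{align}
\label{eq:dist}
d_N(g^{(L)})^2\ge\frac{L}{2\pi e}-O(\log L).
\end{align}
In particular, the lattices $\Lambda_N(g^{(L)})$ with $L=\lceil\log^2N\rceil$ achieve the Poltyrev capacity.
\end{theorem}

We first bound the probability of error in a single window, and then pass to the whole block.

\subsection{Errors in a Window}

For a pattern $m$, define
\begin{align*}
\cE_\ell(m)&=\big\{((Fa)_0,\ldots,(Fa)_\ell):\ a_j\in m_j\Z,\ a_0\ne0\big\},\\
\cB_\ell(m)&=\big\{z\in\R^{\ell+1}:\ \|z-x\|\le\|z\|\text{ for some }x\in\cE_\ell(m)\big\}.
\end{align*}
Thus $\cE_\ell(m)$ consists of the error events that start at the beginning of the window, and $\cB_\ell(m)$ consists of the noise vectors that favor one of them. Let $p_\ell(m,\sigma)$ be the probability of $\cB_\ell(m)$ under i.i.d.\ $\mathcal N(0,\sigma^2)$ noise.

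\begin{proposition}
\label{prop:window}
For almost every $c$, for every pattern $m$ and every $\sigma$ such that $\mu=\gamma^2/(2\pi e\sigma^2)>1$,
\begin{align*}
p_\ell(m,\sigma)\le\exp\big(-\ell[E_P(\mu)-o(1)]\big)\qquad\text{as }\ell\to\infty.
\end{align*}
Furthermore, every $x\in\cE_\ell(\mathbf1)$ satisfies $\|x\|^2\ge\ell/(2\pi e)-O(\log\ell)$.
\end{proposition}

\begin{IEEEproof}
The complement of $\cB_\ell(m)$ is convex and contains the origin, so $p_\ell(m,\sigma)$ is nondecreasing in $\sigma$. Since $E_P$ is continuous, it suffices to consider rational $\sigma$. There are then countably many pairs $(m,\sigma)$, and we may fix one of them.

Below, $K$ denotes constants that do not depend on $\ell$. By periodicity, $m_1\cdots m_\ell\ge\gamma^\ell/K$. By Markov's inequality and the Borel--Cantelli lemma, nonnegative random variables $Y_\ell$ almost surely satisfy
\begin{align}
\label{eq:bc}
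Y_\ell\le\ell^2\,\E Y_\ell\qquad\text{for all large }\ell.
\end{align}
Let $s>0$ and $z\in\R^{\ell+1}$. Since $(Fa)_0=a_0$ and $\sum_{k\in\Z}e^{-s(z_0-k)^2}\le1+\sqrt{\pi/s}$, Proposition~\ref{prop:mean} gives
\begin{align}
\label{eq:theta}
\E\sum_{x\in\cE_\ell(m)}e^{-s\|z-x\|^2}\le K\Big(\frac{\pi}{s\gamma^2}\Big)^{\ell/2},
\end{align}
where $K$ depends on $s$ but not on $z$.

\emph{The case $1<\mu\le4$.} We use Gallager's bound~\cite{Gallager}. For $0<\rho\le1$, the indicator of $\cB_\ell(m)$ at $z$ is at most
\begin{align*}
e^{\rho s\|z\|^2}\Big(\sum_{x\in\cE_\ell(m)}e^{-s\|z-x\|^2}\Big)^\rho.
\end{align*}
Take $s=1/(2\sigma^2(1+\rho))$. Then $\pi/(s\gamma^2)=(1+\rho)/(e\mu)$, and the Gaussian mean of $e^{\rho s\|z\|^2}$ is $(1+\rho)^{(\ell+1)/2}$. By Jensen's inequality and~\eqref{eq:theta},
\begin{align*}
\E\,p_\ell(m,\sigma)\le K\exp\Big(-\frac\ell2\big[\rho\log(e\mu)-(1+\rho)\log(1+\rho)\big]\Big).
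\end{align*}
For $\rho=\min\{\mu-1,1\}$ the right-hand side is $Ke^{-\ell E_P(\mu)}$. Now apply~\eqref{eq:bc}.

\emph{The case $\mu\ge4$.} Let $\theta_\ell=\sum_{x\in\cE_\ell(m)}e^{-\pi e\|x\|^2/\gamma^2}$. By~\eqref{eq:theta} with $z=0$ and by~\eqref{eq:bc}, almost surely
\begin{align}
\label{eq:theta0}
\theta_\ell\le K\ell^2e^{-\ell/2}\qquad\text{for all large }\ell.
\end{align}
Since $1/(8\sigma^2)=(\mu/4)\pi e/\gamma^2$ and $\mu/4\ge1$, the union bound yields
\begin{align*}
p_\ell(m,\sigma)\le\sum_{x\in\cE_\ell(m)}e^{-\|x\|^2/(8\sigma^2)}\le\theta_\ell^{\,\mu/4}\le(K\ell^2)^{\mu/4}e^{-\ell\mu/8}.
\end{align*}

Finally, \eqref{eq:theta0} does not involve $\sigma$. For $m=\mathbf1$, bounding a single term of $\theta_\ell$ by~\eqref{eq:theta0} gives the claim on $\|x\|^2$.
\end{IEEEproof}

From now on we fix a sequence $c$ for which Proposition~\ref{prop:window} holds. No other property of $c$ will be used.

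\subsection{From Windows to Blocks}

The \emph{window at $t$} of a vector $z$ is $(z_t,\ldots,z_{t+\ell})$. We call it \emph{bad} if it lies in $\cB_\ell(m')$, where $m'=(m_t,m_{t+1},\ldots)$. A pattern has finitely many shifts $m'$, all with the same $\gamma$. The bound of Proposition~\ref{prop:window} therefore holds uniformly in $t$.

\begin{proposition}
\label{prop:pack}
Let $z-z'$ consist of the first $n$ coefficients of $Fa$, where $a_j\in m_j\Z$. Suppose that the first nonzero entry of $a$ has index $t<n-\ell$. Then the window at $t$ of at least one of $z,z'$ is bad. The same holds with $g^{(L)}$ in place of $F$ if $\ell\le L$.
\end{proposition}

\begin{IEEEproof}
Let $u,u'$ be the two windows. By time invariance, $u-u'\in\cE_\ell(m')$, and this set is symmetric about the origin. Hence $u$ is bad if $\|u'\|\le\|u\|$, and $u'$ is bad otherwise. Only the coefficients $F_0,\ldots,F_\ell$ were used.
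\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:unc}]
Take $m=\mathbf1$ and $\ell=L$. Let $\mathcal G\subset\R^{N+\nu}$ be the set of vectors with no bad window at $t=0,\ldots,N-1$. Its Gaussian measure is at least $1-Np_L(\mathbf1,\sigma)$. By Proposition~\ref{prop:pack}, no two points of $\mathcal G$ differ by a nonzero lattice vector. Subtracting the nearest lattice point therefore maps $\mathcal G$ injectively into the region of correct decoding. This map preserves volume and does not increase norms, so it does not decrease Gaussian measure. Thus $P_N(g^{(L)},\sigma)\le Np_L(\mathbf1,\sigma)$, which proves~\eqref{eq:pe}.

Every nonzero lattice vector has a window that belongs to $\cE_L(\mathbf1)$, which proves~\eqref{eq:dist}.

For $L=\lceil\log^2N\rceil$, Proposition~\ref{prop:phase} gives $V_N(g^{(L)})^{1/N}\to1$. The VNR then tends to $\mu$, and the right-hand side of~\eqref{eq:pe} tends to zero for every $\mu>1$.
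\end{IEEEproof}

\subsection{The Window Decoder}
\label{sec:dec}

The bound~\eqref{eq:pe} is also attained by a decision-feedback decoder with delay $L$. Let $T_k$ be the $k\times k$ lower-triangular Toeplitz matrix with first column $(1,F_1,\ldots,F_{k-1})$. Having decided on $a_0,\ldots,a_{t-1}$, the decoder subtracts their contribution from the received window at $t$. It finds a nearest point of the lattice $T_{L+1}\Z^{L+1}$ and outputs its first coordinate as $a_t$. If the earlier decisions are correct and the noise window at $t$ is not bad, then this decision is correct. We call this the \emph{window decoder}.

Each decision takes $e^{O(L)}$ arithmetic operations. Indeed, since $T_k$ is triangular with unit diagonal, the unit cubes centered at the points of $T_k\Z^k$ tile $\R^k$. The nearest point is thus within distance $\frac12\sqrt{L+1}$, and we enumerate the points within that distance coordinate by coordinate. At depth $k$, the cubes centered at the candidates lie in a $k$-dimensional ball of radius $\sqrt{L+1}$. A ball of radius $r$ has volume at most $e^{\pi r^2}$, because $\int e^{-\pi\|x\|^2}dx=1$. So there are at most $e^{\pi(L+1)}$ candidates at each depth.

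\section{Coding for the Power-Constrained Channel}
\label{sec:pow}

\begin{theorem}
\label{thm:pow}
For almost every $c$, for every $P>0$ and every $R<C(P)$, there are constants $B,K,\kappa>0$ with the following property. Let $L\ge K$, and let $N\ge KL$ be a multiple of the integer $B$. Then the convolutional lattice code of Section~\ref{sec:code}, with filter $g^{(L)}$ and $N$ information symbols, has rate at least $R$ and satisfies the power constraint. Its error probability under window decoding is at most $Ne^{-\kappa L}$.
\end{theorem}

Section~\ref{sec:quant} shows that the filter is a good quantizer. Section~\ref{sec:code} describes the code, and Section~\ref{sec:err} bounds its error probability.

\subsection{The Filter as a Quantizer}
\label{sec:quant}

Fix a pattern $m$, and let $B$ be a multiple of its period. Let
\begin{align*}
\Gamma_B=T_B\,(m_0\Z\times\cdots\times m_{B-1}\Z).
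\end{align*}
The Voronoi cell $\cV_B$ of this lattice has volume $\gamma^B$. Since $T_B$ is triangular with unit diagonal, the box $\prod_{t<B}[-m_t/2,m_t/2)$ is also a fundamental cell. In particular, $\|u\|^2\le B$ for all $u\in\cV_B$. Let $G_B=\E\|U\|^2/B$, where $U$ is uniform on $\cV_B$.

\begin{proposition}
\label{prop:quant}
$\limsup_{B\to\infty}G_B\le\gamma^2/(2\pi e)$.
\end{proposition}

\begin{IEEEproof}
Fix $\mu>1$ and $0<\eta<1$. Put
\begin{align*}
\sigma^2=\frac{\gamma^2}{2\pi e\mu},\qquad r^2=(1+\eta)B\sigma^2,\qquad \ell=\lceil\sqrt B\rceil.
\end{align*}
Let $\mathcal A$ be the set of $z\in\R^B$ that satisfy $(1-\eta)B\sigma^2\le\|z\|^2\le r^2$ and have no bad window at any $t<B-\ell$. By Proposition~\ref{prop:window} and the law of large numbers, $\mathcal A$ has $\mathcal N(0,\sigma^2I)$-probability at least $1/2$ for large $B$. The Gaussian density on $\mathcal A$ is at most $(2\pi e\sigma^2)^{-B/2}e^{\eta B/2}$. Hence
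\begin{align*}
\mathrm{Vol}(\mathcal A)\ge\tfrac12\gamma^B\mu^{-B/2}e^{-\eta B/2}.
\end{align*}

Suppose that two points of $\mathcal A$ differ by $T_Ba\in\Gamma_B$. By Proposition~\ref{prop:pack}, only the last $\ell$ entries of $a$ can be nonzero. Since $\|T_Ba\|\le2r$, each of them has at most $4r+1$ possible values given the earlier ones. So each coset of $\Gamma_B$ meets $\mathcal A$ in at most $(4r+1)^\ell$ points.

Let $Y$ be uniform on the fundamental box, and let $X$ be its distance from $\Gamma_B$. Then $X$ has the law of $\|U\|$. Every coset that meets $\mathcal A$ is within distance $r$ of the lattice, so
\begin{align*}
\Pr(X\le r)\ge\delta:=\tfrac12\mu^{-B/2}e^{-\eta B/2}(4r+1)^{-\ell}.
\end{align*}
Write $Y_t=m_t(\Phi(\xi_t)-\frac12)$, where $\xi$ is a standard Gaussian vector and $\Phi$ is the standard normal distribution function. Since $m_t/\sqrt{2\pi}<1$, the variable $X$ is a $1$-Lipschitz function of $\xi$. For such functions the Gaussian concentration and Poincar\'e inequalities~\cite{Ledoux} state that $\Pr(X\le\E X-v)\le e^{-v^2/2}$ for $v\ge0$, and that $\mathrm{Var}\,X\le1$. Therefore
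\begin{align*}
\E X^2\le\Big(r+\sqrt{2\log(1/\delta)}\Big)^2+1.
\end{align*}
As $\ell\log(4r+1)=o(B)$, we obtain
\begin{align*}
\limsup_{B\to\infty}G_B\le\Big(\sigma\sqrt{1+\eta}+\sqrt{\log\mu+\eta}\Big)^2.
\end{align*}
Letting $\eta\to0$ and $\mu\to1$ completes the proof.
\end{IEEEproof}

\subsection{Code Construction}
\label{sec:code}

The values of $\gamma$ are dense in $[1,2]$. We may therefore choose an integer $M\ge1$ and a pattern $m$ such that $R'=\log(M\gamma)$ satisfies $R<R'<C(P)$. Choose $\epsilon>0$ so small that
\begin{align}
\label{eq:eps}
\mu:=\frac{e^{2(C(P)-R')}}{1+2\epsilon}>1\qquad\text{and}\qquad\epsilon<E_P(\mu).
\end{align}
By Proposition~\ref{prop:quant}, fix $B$ such that $G_B\le(1+\epsilon)\gamma^2/(2\pi e)$. Define the scale $\Delta$ by
\begin{align}
\label{eq:delta}
\frac{(\Delta M\gamma)^2}{2\pi e}=\frac{P}{1+2\epsilon}.
\end{align}
None of these parameters depends on $L$ or $N$. Let $L\ge B$, $g=g^{(L)}$ and $n=N+B\lceil L/B\rceil$.

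The message consists of symbols $b_t\in\{0,\ldots,Mm_t-1\}$ for $t<N$. We set $b_t=0$ for $N\le t<n$. The rate is $NR'/n$, which is at least $R$ when $N/L$ is large enough.

Divide time into blocks of length $B$. Let $d\in\R^n$ be a dither whose blocks are i.i.d.\ and uniform on $M\cV_B$. The encoder selects integers $a_t\in b_t+Mm_t\Z$ and forms
\begin{align*}
x_t=\Delta\big((ga)_t+d_t\big),\qquad 0\le t<n.
\end{align*}
The integers are selected block by block. Given the earlier blocks, the possible values of the current block of $x$ form a coset of $\Delta M\Gamma_B$. The encoder takes the one that lies in $\Delta M\cV_B$. Because of the dither, the blocks of $x$ are i.i.d.\ and uniform on $\Delta M\cV_B$ for every message. If $\|x\|^2>nP$, the encoder sends zeros instead and we count an error.

With $\alpha=P/(1+P)$, the receiver computes
\begin{align*}
\frac{\alpha y_t}{\Delta}-d_t=(ga)_t+w_t,\qquad w=\frac{\alpha z-(1-\alpha)x}{\Delta}.
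\end{align*}
It recovers $a_0,\ldots,a_{N-1}$ by the window decoder, and reduces each $a_t$ modulo $Mm_t$.

\subsection{Error Probability Analysis}
\label{sec:err}

The noise $w$ is not Gaussian, and its law depends on the filter. We compare it with Gaussian noise one window at a time.

By~\eqref{eq:delta}, the energy of a block of $x$, divided by $BP$, lies in $[0,2\pi e]$ and has mean at most $(1+\epsilon)/(1+2\epsilon)<1$. By Hoeffding's inequality there is $\beta=\beta(\epsilon)>0$ such that, for any $q$ given blocks,
\begin{align}
\label{eq:hoef}
\Pr(\text{their total energy exceeds }qBP)\le e^{-\beta q}.
\end{align}

Fix $t<N$. The window at $t$ meets $q$ blocks, where $L/B\le q\le L/B+2$. By~\eqref{eq:delta}, the joint density of these blocks is at most
\begin{align*}
(\Delta M\gamma)^{-qB}=\Big(\frac{1+2\epsilon}{2\pi eP}\Big)^{qB/2}\le e^{\epsilon qB}(2\pi eP)^{-qB/2}.
\end{align*}
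At points of energy at most $qBP$, the i.i.d.\ $\mathcal N(0,P)$ density is at least $(2\pi eP)^{-qB/2}$. So outside the event in~\eqref{eq:hoef}, the law of these blocks is at most $e^{\epsilon qB}$ times this Gaussian law.

If $x$ were i.i.d.\ $\mathcal N(0,P)$, then $w$ would be i.i.d.\ Gaussian with variance $\sigma^2=\alpha/\Delta^2$. By~\eqref{eq:delta}, $1/(2\pi e\sigma^2)$ equals the number $\mu$ in~\eqref{eq:eps}. Since $z$ is independent of $x$,
\begin{align*}
\Pr\big((w_t,\ldots,w_{t+L})\in\cB_L(\mathbf1)\big)\le e^{-\beta L/B}+e^{\epsilon(L+2B)}p_L(\mathbf1,\sigma).
\end{align*}
By Proposition~\ref{prop:window} and~\eqref{eq:eps}, both terms decay exponentially in $L$. By~\eqref{eq:hoef}, the probability that $\|x\|^2>nP$ is at most $e^{-\beta n/B}\le e^{-\beta L/B}$.

A union bound over the $N$ windows now shows that, for some $\kappa>0$ and all large $L$, the error probability averaged over the dither is at most $Ne^{-\kappa L}$. Some fixed value of the dither does at least as well. This proves Theorem~\ref{thm:pow}.

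\emph{Remarks:}
\begin{itemize}
\item Take $L=\lceil(2/\kappa)\log N\rceil$. For large $N$ the error probability is at most $1/N$ and the filter has memory $O(\log^2N)$. By Section~\ref{sec:dec}, decoding takes $N^{O(1)}$ arithmetic operations. The encoder needs only the filter and a quantizer of constant dimension. The implied constants depend on $P$ and $R$.
\item The integers $a_t$ are obtained by passing the bounded sequence $x/\Delta-d$ through $1/g$, which is stable by Proposition~\ref{prop:phase}. For a given filter they are therefore bounded independently of $N$.
\end{itemize}

\section{Two Users Sharing a Filter}
\label{sec:mac}

Consider the channel $y=x^{(1)}+x^{(2)}+z$, with power constraints $P_1,P_2$ and unit noise variance. Haim, Kochman and Erez~\cite{HKE} divide a chain of three nested lattices between the two users, so that the receiver decodes a single lattice point. Their construction can be carried out with three scalings of one convolutional lattice.

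\begin{proposition}
Let $M_1,M_2$ be positive integers, and let
\begin{align*}
1<\mu<\min\Big\{\frac{P_1}{(M_1M_2)^2},\ \frac{P_2}{M_2^2}\Big\}.
\end{align*}
Let $L\to\infty$ and $N/L\to\infty$. Then two users who both use the filter $g^{(L)}$ can attain rates tending to $(\log M_1,\log M_2)$ with a single window decoder, with error probability at most $N\exp(-L[E_P(\mu)-o(1)])$.
\end{proposition}

\begin{IEEEproof}
Take $m=\mathbf1$ and $\Delta^2=2\pi e\mu$. By Proposition~\ref{prop:quant}, fix $B$ such that $(\Delta M_1M_2)^2G_B<P_1$ and $(\Delta M_2)^2G_B<P_2$. Round $N$ down to a multiple of $B$.

User $i$ has symbols $b^{(i)}_t\in\{0,\ldots,M_i-1\}$ and its own dither $d^{(i)}$, and encodes as in Section~\ref{sec:code}. User~2 selects $a^{(2)}_t\in b^{(2)}_t+M_2\Z$ so that each block lies in $\Delta M_2\cV_B$. User~1 selects $a^{(1)}_t\in M_2b^{(1)}_t+M_1M_2\Z$ so that each block lies in $\Delta M_1M_2\cV_B$. By Hoeffding's inequality, the probability that either codeword exceeds its power constraint is exponentially small in $N$.

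The receiver computes
\begin{align*}
y/\Delta-d^{(1)}-d^{(2)}=g^{(L)}\big(a^{(1)}+a^{(2)}\big)+z/\Delta.
\end{align*}
The window decoder recovers the first $N$ entries of $a^{(1)}+a^{(2)}$, except with probability at most $Np_L(\mathbf1,1/\Delta)$. Reducing modulo $M_2$ gives $b^{(2)}$. Running the encoder of user~2 then gives $a^{(2)}$, and hence $a^{(1)}$ and $b^{(1)}$. The bound follows from Proposition~\ref{prop:window}, and the dithers are fixed by averaging.
\end{IEEEproof}

\section{Discussion and Conclusion}
\label{sec:disc}

We have shown that restricting a lattice to be generated by the shifts of one monic minimum-phase FIR filter entails no loss of capacity, with or without a power constraint. Almost every cepstrum sequence gives a single family of filters that serves for coding and for shaping at all noise levels. By~\eqref{eq:dist}, the nominal coding gain of such filters is unbounded.

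The results do not cover the particular short filters simulated in~\cite{SSF}, and they do not determine the best dependence on the memory. Our filters have memory $\nu=8L^2$, so the error exponent and squared distance that we prove grow only like $\sqrt\nu$. Finding the optimal growth in $\nu$, and finding explicit filters that achieve capacity, remain open.

\end{document}
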